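\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\bb}{\mathbf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[A short proof of inevitable shock formation]{A short proof of inevitable
shock formation for $3$-D compressible Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klainerman, Wang, Yang and Yu showed that every sufficiently small, compactly
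supported, irrotational perturbation of a non-vacuum constant state forms a shock,
at the time predicted by its radiation field. Their argument rests on the
Christodoulou--Miao monograph and on the John--H\"ormander lower bound. We give a
proof that uses neither. Its core is one weighted energy estimate for the
first-order Euler system in characteristic coordinates. It also shows that the
shock occurs at the first singular time.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivation}
A sound wave of size $\ve$ in three dimensions decays like $\ve/t$, which barely
fails to be integrable. Its profile therefore steepens in the slow time
$\tau=\ve\log t$, formally according to Burgers' equation. A nonzero compactly
supported profile decreases somewhere, so one expects a shock for all small data.
The difficulty is to follow the solution up to the shock, where the usual energy
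estimates fail. The earlier work closest to this paper is the following.

\begin{enumerate}
\item John \cite{J1} carried out the analysis for radial solutions of a model
equation. Sideris \cite{Si} proved breakdown for the Euler equations under a sign
condition on the data, without describing the singularity.

\item John \cite{J2} and H\"ormander \cite{H1} bounded the lifespan from below in
terms of the radiation field.

\item Alinhac \cite{A2,A3} proved that this bound is attained when the radiation
field satisfies a non-degeneracy condition. He passed to characteristic
coordinates and solved the resulting system by a Nash--Moser iteration.

\item Christodoulou \cite{C} proved that in an exterior region a small solution
can break down only through a shock, and that shocks do form under a compression
condition. His theory was adapted to the non-relativistic equations in \cite{CM}
and to other wave equations in \cite{Sp}. The survey \cite{HKSW} compares it with
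Alinhac's and outlines how it can be used to relax the non-degeneracy condition.
Shkoller and Vicol \cite{SV} developed a different, first-order framework for
steep compressive data.

\item Klainerman, Wang, Yang and Yu \cite{KWYY} proved shock formation for the
irrotational Euler equations with no hypothesis beyond smallness and compact
support. They derive a Riccati equation along outgoing null geodesics. The
late-time bounds on the solution and the breakdown criterion are imported from
\cite[Theorem 17.1]{CM}, the outcome of a monograph of some 600 pages.
\end{enumerate}

Here we prove the theorem of \cite{KWYY} directly, including the estimates up to
the shock. The only outside inputs are the method of characteristics and the
textbook facts recalled in Section \ref{prelim}.

\subsection{Set-up}
Let the pressure be $p=K\rho^\gamma$ with $K>0$ and $\gamma>1$. Fix a constant
state of density $\bar\rho>0$, zero velocity and sound speed $\bar c$, and put
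\[
\kappa=\frac{\gamma-1}2,\qquad \wp=1+\kappa,\qquad \varrho=\log(\rho/\bar\rho).
\]
The sound speed is $c=\bar c\,e^{\kappa\varrho}$. An irrotational flow has
velocity $v=\nabla\phi$, where
\begin{equation}\label{wave}
\begin{gathered}
\p_t^2\phi+2\nabla\phi\cdot\nabla\p_t\phi+\p_i\phi\,\p_j\phi\,\p_i\p_j\phi
-c^2\Delta\phi=0,\\
c^2=\bar c^2-2\kappa\big(\p_t\phi+\tfrac12|\nabla\phi|^2\big),\qquad
(\phi,\p_t\phi)|_{t=0}=\ve(f,g).
\end{gathered}
\end{equation}
The functions $f,g\in C^\infty(\R^3)$ are supported in $\{|x|\le1\}$ and are not
both zero. We write $\Phi=(v,\varrho)$, $\p=(\p_t,\nabla)$, $r=|x|$ and
$\omega=x/r$. The lifespan of the smooth solution is denoted by $T_\ve$.

An \emph{acoustical function} is a solution of the eikonal equation
\begin{equation}\label{eik}
\p_tu+v\cdot\nabla u+c|\nabla u|=0,\qquad \nabla u\ne0.
\end{equation}
Its level sets are null for the acoustical metric $-c^2dt^2+|dx-v\,dt|^2$, and the
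characteristics of \eqref{eik} are null geodesics. The \emph{null lapse}
$\bb=|\nabla u|^{-1}$ measures the separation of neighboring level sets. As in
\cite{CM,KWYY}, a shock forms when $\bb$ tends to zero and $\p\Phi$ blows up while
$\Phi$ stays bounded.

\subsection{The radiation field}
With $\mathcal Rf(\omega,q)=\int_{y\cdot\omega=q}f\,dS_y$, define
\[
F_0=\frac1{4\pi}\big(\bar c^{-1}\mathcal Rg-\p_q\mathcal Rf\big),\qquad
\frac1{\tau_*}=\max_{\omega,q}\big(-\wp\,\bar c^{-1}\p_q^2F_0\big).
\]
The two terms of $F_0$ have opposite parity under
$(\omega,q)\mapsto(-\omega,-q)$, and $\mathcal R$ is injective, so
$F_0\not\equiv0$. Since $F_0$ is supported in $|q|\le1$, its second derivative is
negative somewhere. Hence $0<\tau_*<\infty$.

\subsection{Main theorem and strategy of the proof}
\begin{theorem}\label{main}
There is $\ve_0>0$, depending only on $f$, $g$, the constant state and the
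equation of state, with the following property. For $0<\ve\le\ve_0$, problem
\eqref{wave} has a unique smooth solution on $[0,T_\ve)\times\R^3$, the lifespan
is finite, and
\begin{equation}\label{limit}
\lim_{\ve\to0}\ve\log T_\ve=\tau_*.
\end{equation}
Moreover, a shock forms at time $T_\ve$:
\begin{enumerate}
\item $|\Phi|\le C\ve$ on $[0,T_\ve)\times\R^3$.
\item Near the wave front there is, for late times, an acoustical function $u$
such that $x$, $\Phi$ and $\bb$ extend to $t=T_\ve$ as $C^1$ functions of
$(t,u,\omega)$.
\item There is an outgoing null geodesic $\Upsilon$ along which $\bb\to0$ and
$|\p\Phi|\to\infty$ as $t\to T_\ve$. Its endpoint lies on the boundary of the
maximal Cauchy development.
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{KWYY} asserts \eqref{limit} and a shock at some time
$T^e_\ve\ge T_\ve$ with the same asymptotics. Theorem \ref{main} gives this with
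$T^e_\ve=T_\ve$; see also Remark \ref{exterior}.
\end{remark}

The proof has four steps.

\subsubsection*{Step 1: Waiting}
The vector field method controls the solution until $t_1=\exp(\ve^{-1/2})$. Almost
no slow time has elapsed by then, but $t^{-1/2}$ has become smaller than every
power of $\ve$.

\subsubsection*{Step 2: An almost linear system}
We write the level sets of $u$ as graphs $r=\bar ct+q(\tau,u,\omega)$ and split
the rescaled solution into an outgoing amplitude $w$ and a remainder $z$. When
$\bar c=1$, the equations imply
\[
\p_\tau w=0,\qquad \p_uz=0,\qquad \p_\tau q=\wp w
\]
up to negligible errors, which however contain derivatives of the unknowns. The
Jacobian $J=\p_uq$ of this model first vanishes at $\tau\approx\tau_*$.

\subsubsection*{Step 3: The energy estimate}
We differentiate the equations $N$ times and pass to Alinhac's good unknown. The
result is a symmetric hyperbolic system with no loss of derivatives, whose time
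derivative carries the factor $J$. If the solution exists for $\tau<T$, the weight
$(T-\tau)^{2m}$ compensates for this degeneracy. All the Leibniz terms whose size
depends on $N$ are negligible by Step 2, so $m$ \emph{does not depend on $N$}.
Taylor's formula in $\tau$ then removes the weight at the cost of $m+1$
derivatives.

\subsubsection*{Step 4: The interior and the shock}
Behind the wave front the solution stays regular, by Huygens' principle and the
estimate used in Step 1. So breakdown occurs exactly when $J$ vanishes.

\begin{remark}
Several ingredients are borrowed. The slow time and the graph coordinates go back
to \cite{J2,H1,A2,A3}, and the good unknown to \cite{A1}. It is Christodoulou's
idea \cite{C} to let the top-order energy degenerate at a rate independent of its
order, and to exploit the decrease of the lapse where it is small. Taylor's
formula replaces his descent scheme. First-order energy estimates with degenerate
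weights, commuted also with time derivatives, appear in \cite{SV}. The
contribution here is the observation that after time $t_1$ these ideas close with
the Leibniz rule alone. No structure equations, elliptic estimates or Nash--Moser
iteration are needed.
\end{remark}

\subsection{Organization of the paper}
Sections \ref{prelim}, \ref{geom}, \ref{est} and \ref{proof} carry out Steps 1, 2,
3 and 4, respectively.

\section{Preliminary estimates}\label{prelim}
Replacing $(t,\phi,c)$ by $(\bar ct,\phi/\bar c,c/\bar c)$ divides $F_0$ by
$\bar c$ and affects neither $\tau_*$ nor \eqref{limit}. So we assume $\bar c=1$,
and set
\begin{gather*}
q=r-t,\qquad s=\log t,\qquad \tau=\ve s,\qquad h=\ve/t,\\
t_1=\exp(\ve^{-1/2}),\qquad \tau_1=\sqrt\ve,\qquad \tau_\ve=\ve\log T_\ve.
\end{gather*}
We also put $w_0(u,\omega)=\p_qF_0(\omega,u)$. This function vanishes for
$|u|\ge1$, and
\begin{equation}\label{min}
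\min\,\wp\,\p_uw_0=-1/\tau_*.
\end{equation}
The gradient on $\Sp$ is denoted by $D=(D_1,D_2,D_3)$. Thus the $D_a$ are vector
fields on $\Sp$ with $\omega_aD_a=0$, where repeated indices are summed. An
estimate involving a given number of derivatives is asserted for $\ve$ small
depending on that number. Only finitely many derivatives are used in the end.

Write \eqref{wave} as
\[
\cN[\phi]:=\Box\phi-Q^{\mu\nu}(\p\phi)\p_\mu\p_\nu\phi=0,\qquad
\Box=\p_t^2-\Delta,
\]
where the $Q^{\mu\nu}=Q^{\nu\mu}$ are polynomials vanishing at $0$. Let $\Gamma$
range over the translations, rotations, Lorentz boosts and the scaling field, and
let $E_k[\eta](t)=\sum_{|I|\le k}\|\p\Gamma^I\eta(t)\|_{L^2}$. We use three
standard facts, all of which can be found in \cite[Chapter VI]{H2}.

\begin{itemize}
\item[(F1)] For small $\ve$, \eqref{wave} has a unique maximal smooth solution,
and it vanishes for $q\ge1$. If $T_\ve<\infty$ and $\p\phi$ stays uniformly small,
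then $\p^2\phi$ is unbounded on $[0,T_\ve)\times\R^3$.
\item[(F2)] The solution $\phi_L$ of $\Box\phi_L=0$ with data $(f,g)$ vanishes for
$|q|\ge1$. For large $r$, $r\phi_L$ is a smooth function of $(1/r,q,\omega)$ up to
$1/r=0$, where it equals $F_0$.
\item[(F3)] The Klainerman--Sobolev inequality \cite{K}: if $\eta$ is smooth and
vanishes for large $|x|$, then
$|\p\Gamma^I\eta|\le C(1+t)^{-1}E_{|I|+2}[\eta](t)$.
\end{itemize}

In the coordinates $(s,q,\omega)$, the rotations are $\omega\times D$ and
\begin{gather*}
\p_t=t^{-1}\p_s-\p_q,\qquad \nabla=\omega\p_q+r^{-1}D,\\
t\p_t+r\p_r=\p_s+q\p_q,\qquad
t\nabla+x\p_t=\tfrac rt\,\omega\p_s-q\omega\p_q+\tfrac tr D.
\end{gather*}
So for $|q|\le2$ and large $t$, each of the families $\{\Gamma\}$ and
$\{\p_s,\p_q,D_a\}$ is a combination of the other, with coefficients smooth in
$(1/t,q,\omega)$.

The next lemma is the usual energy estimate of \cite{K}.

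\begin{lemma}\label{vf}
Let $k\ge4$ and $0\le t'\le t''$. Let $\eta$ be smooth on $[t',t'']\times\R^3$ and
vanish for large $|x|$. If $E_k[\eta]$ is sufficiently small on $[t',t'']$, then
\begin{multline*}
E_k[\eta](t'')\le C\Big(E_k[\eta](t')+\int_{t'}^{t''}\sum_{|I|\le k}
\|\Gamma^I\cN[\eta]\|_{L^2}\,dt\Big)\\
\times\exp\Big(C\int_{t'}^{t''}\frac{E_k[\eta](t)}{1+t}\,dt\Big).
\end{multline*}
\end{lemma}
\begin{proof}
For $|I|\le k$, the expression
$(\Box-Q^{\mu\nu}(\p\eta)\p_\mu\p_\nu)\Gamma^I\eta$ is a linear combination of
terms $\Gamma^{I'}\cN[\eta]$ and of products of two or more factors
$\p\Gamma^{I'}\eta$, with $|I'|\le k$. In each product at most one factor has
$|I'|>k-2$. By (F3) the product is $O(E_k[\eta]^2/(1+t))$ in $L^2$. Also
$|\p(Q^{\mu\nu}(\p\eta))|\le CE_k[\eta]/(1+t)$. The basic energy inequality and
Gronwall's lemma give the claim.
\end{proof}

\begin{lemma}\label{early}
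For small $\ve$ we have $T_\ve>t_1$ and, for each $k$,
\[
E_k[\phi]\le C_k\ve,\qquad E_k[\phi-\ve\phi_L]\le C_k\ve^{3/2}
\qquad\text{on }[0,t_1].
\]
The function $\psi=\phi/h$ satisfies $\psi-F_0=O(\sqrt\ve)$ on
$\{t=t_1,\ |q|\le2\}$, together with its derivatives in $(s,q,\omega)$.
\end{lemma}
\begin{proof}
Since $\ve\log(1+t_1)\to0$, Lemma \ref{vf} and a continuity argument give
$E_k[\phi]\le C_k\ve$ for $t\le t_1$, $t<T_\ve$. By (F3) and (F1), $T_\ve>t_1$.
The equation then gives $\|\Gamma^I\Box\phi\|_{L^2}\le C_I\ve^2/(1+t)$. As
$E_k[\phi-\ve\phi_L](0)=O(\ve^2)$, the energy inequality for $\Box$ bounds
$E_k[\phi-\ve\phi_L]$ by $C_k\ve^2\log t_1=C_k\ve^{3/2}$. Apply (F3) and integrate
in $r$ from $q=1$. This gives $\Gamma^I(\phi-\ve\phi_L)=O(\ve^{3/2}/t)$ for
$t=t_1$, $|q|\le2$. The last assertion now follows from (F2).
\end{proof}

\section{The equations in acoustical coordinates}\label{geom}

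\subsection{Rescaling}
\begin{definition}
A family $G=G_\ve(\tau,\omega,y)$, with $y\in\R^d$, is \emph{negligible} if its
$C^k$ norm on $[\tau_1,2\tau_*]\times\Sp\times\mathcal B$ is $O(\ve^j)$ as
$\ve\to0$, for all $j,k$ and every ball $\mathcal B\subset\R^d$. We write $\equiv$
for equality modulo negligible functions.
\end{definition}

Since $t=e^{\tau/\ve}\ge\exp(\ve^{-1/2})$, the function $t^{-1/2}$ is negligible.
Negligible functions remain so when multiplied by powers of $1/\ve$, or by
functions whose derivatives are locally bounded uniformly in $\ve$. Regarding $q$
as a component of $y$, and $r$ as $t+q$, we thus have
\begin{equation}\label{negl}
\sqrt h\equiv0,\qquad (\sqrt h\,r)^{-1}\equiv0,\qquad (hr)^{-1}\equiv\ve^{-1}.
\end{equation}

Let $\sigma=(c-1)/\kappa$ and $U=(\sigma,v)$. The Euler equations take the
symmetric form
\begin{equation}\label{euler}
\p_tU+A(U,\nabla)U=0,\qquad A(U,\xi)=(v\cdot\xi)I+cS(\xi),\qquad
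S(\xi)=\begin{pmatrix}0&\xi^T\\ \xi&0\end{pmatrix}.
\end{equation}
Define $V=(w,z)\in\R\times\R^3$ by $\sigma=hw$ and $v=h(w\omega+\sqrt h\,z)$. That
is,
\[
U=hPV,\qquad P=\begin{pmatrix}1&0\\ \omega&\sqrt h\,I_3\end{pmatrix}.
\]
Let $e=(1,0,0,0)$ and $\Pi=\diag(1,0,0,0)$.

\begin{lemma}\label{resc}
In the coordinates $(\tau,q,\omega)$,
\begin{equation}\label{sysE}
\cD V+A^q\p_qV+B=0,\qquad \cD=A^0\p_\tau+A^aD_a.
\end{equation}
The coefficients are functions of $(\tau,\omega,V,q)$, the matrices are symmetric,
$A^0$ is positive definite, and
\begin{equation}\label{coef}
A^0\equiv2\Pi,\qquad A^q\equiv2\wp w\Pi-(I-\Pi),\qquad A^a\equiv0,\qquad
B\equiv0.
\end{equation}
\end{lemma}
\begin{proof}
Let $\pi_a=D_a\omega$, the tangential part of the $a$-th coordinate vector. Then
$\p_t=h\p_\tau-\p_q$ and $A(U,\nabla)=A(U,\omega)\p_q+r^{-1}A(U,\pi_a)D_a$.
Multiplying \eqref{euler} by $h^{-2}P^T$ gives \eqref{sysE} with
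\begin{align*}
A^0&=P^TP, & A^q&=h^{-1}P^T(A(U,\omega)-I)P,\\
A^a&=(hr)^{-1}P^TA(U,\pi_a)P, &
B&=P^T\big(\p_\tau P-\ve^{-1}P+(hr)^{-1}A(U,\pi_a)D_aP\big)V.
\end{align*}
Put $\nu=(1,\omega)$. Then $P\equiv\nu e^T$, $|\nu|^2=2$ and $S(\omega)\nu=\nu$.
This gives $A^0\equiv2\Pi$ and the exact identity
$P^T(S(\omega)-I)P=-h(I-\Pi)$. Moreover
\[
h^{-1}\big(A(U,\omega)-S(\omega)\big)\equiv wI+\kappa wS(\omega),
\]
which contributes $2\wp w\Pi$ to $A^q$. Finally $A(U,\pi_a)\equiv S(\pi_a)$, so by
\eqref{negl}
\[
A^a\equiv\ve^{-1}\big(\nu\cdot S(\pi_a)\nu\big)\Pi=0,\qquad
B\equiv\ve^{-1}\big(-2+\nu\cdot S(\pi_a)D_a\nu\big)we=0.
\]
Here we used $\omega\cdot\pi_a=0$ and
$\nu\cdot S(\pi_a)D_a\nu=\sum_a|\pi_a|^2=2$.
\end{proof}

\subsection{The acoustical function}
We seek the level sets of $u$, for $u\in[-2,2]$, as graphs
$r=t+q(\tau,u,\omega)$ with $q(\tau_1,u,\omega)=u$. Put
\[
J=\p_uq,\qquad n=\omega-r^{-1}Dq.
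\]
Where $J>0$ we have $\nabla u=n/J$ and $\p_tu=-(1+h\p_\tau q)/J$. So
$\bb=J/|n|$, and \eqref{eik} becomes
\begin{equation}\label{HJ}
1+h\p_\tau q=v\cdot n+c|n|.
\end{equation}
Since $|n|^2=1+r^{-2}|Dq|^2$, it follows from \eqref{negl} that \eqref{HJ} has the
form
\begin{equation}\label{HJ2}
\p_\tau q=\wp w+G(\tau,\omega,V,q,Dq),\qquad G\equiv0.
\end{equation}
We let $L=\p_\tau+L^aD_a$, where $L^a=-\p G/\p(D_aq)\equiv0$. The integral curves
of $L$ are the characteristics of \eqref{HJ}, that is, the outgoing null
geodesics.

For $\tau<\tau_\ve$, $V$ is a given smooth function of $(\tau,q,\omega)$, and
\eqref{HJ} is a Hamilton--Jacobi equation on $\Sp$ with parameter $u$. By the
method of characteristics it has a unique local smooth solution. This solution
continues as long as $\tau<\tau_\ve$, $r$ stays away from zero and $q$ stays
bounded in $C^2$. Differentiating in $u$ gives a linear homogeneous equation for
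$J$ along $L$, so $J>0$ as long as the solution is smooth. By uniqueness and (F1),
\begin{equation}\label{outer}
q=u,\qquad V=0\qquad\text{for }u\ge1.
\end{equation}

From now on $Y=(V,q)$ is regarded as a function of $(\tau,u,\omega)$, unless
stated otherwise. Let $Z$ range over $\p_\tau,\p_u,D_1,D_2,D_3$, let $Z^\alpha$
denote a product of $|\alpha|$ such fields, and define pointwise
\[
|Y|_k=1+\sum_{|\alpha|\le k}|Z^\alpha Y|.
\]

\begin{lemma}\label{structure}
Let $\cT=\cD V+B$ and $A^u=A^q-\cD q$, where $\cD q=A^0\p_\tau q+A^aD_aq$. Then
\begin{equation}\label{sys}
J\cT+A^u\p_uV=0,
\end{equation}
and $A^u$ is symmetric and negative semidefinite. Along the solution, each of
\begin{equation}\label{small}
\p_\tau w,\qquad \p_uz,\qquad \p_\tau q-\wp w,\qquad \cT,\qquad A^u+(I-\Pi)
\end{equation}
equals a negligible function of $(\tau,\omega,Y,ZY)$.
\end{lemma}
\begin{proof}
The change of coordinates replaces $\p_q$ by $J^{-1}\p_u$, and $\cD$ by
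$\cD-(\cD q)J^{-1}\p_u$. This turns \eqref{sysE} into \eqref{sys}. By the formulas
for the coefficients and \eqref{HJ},
\[
A^u=h^{-1}P^T\big(A(U,n)-(1+h\p_\tau q)I\big)P
=h^{-1}c\,P^T\big(S(n)-|n|I\big)P.
\]
The largest eigenvalue of $S(n)$ is $|n|$, with eigenvector $(1,n/|n|)$. Hence
$A^u\le0$, and $A^u$ annihilates
\[
\lambda=P^{-1}(1,n/|n|)=\big(1,\ h^{-1/2}(n/|n|-\omega)\big)\equiv e.
\]
As $J>0$, \eqref{sys} implies $\lambda\cdot\cT=0$. But $\cT\equiv2(\p_\tau w)e$ by
\eqref{coef}. Therefore $\p_\tau w\equiv0$ and $\cT\equiv0$. Next, \eqref{coef}
and \eqref{HJ2} give $A^u\equiv-(I-\Pi)$. The last three rows of \eqref{sys} now
give $\p_uz\equiv0$.
\end{proof}

\begin{lemma}\label{data}
At $\tau=\tau_1$ we have $|Y|_k\le C_k$ for each $k$, and $w-w_0=O(\sqrt\ve)$ in
$C^k([-2,2]\times\Sp)$.
\end{lemma}
\begin{proof}
We first work in the coordinates $(s,q,\omega)$, at $t=t_1$ and for $|q|\le2$. We
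have
\[
v=h(\omega\p_q\psi+r^{-1}D\psi),\qquad
\p_t\phi=h\big(-\p_q\psi+t^{-1}(\p_s\psi-\psi)\big).
\]
Also $\sigma+\p_t\phi$ is a smooth function of $\p\phi$ vanishing to second order
at $0$. By Lemma \ref{early},
\[
w=\p_q\psi+O(t^{-1}),\qquad z=O\big((\ve t)^{-1/2}\big),
\]
together with all derivatives in $(s,q,\omega)$. This proves the claim about
$w-w_0$.

Since $\p_\tau=\ve^{-1}\p_s$, all derivatives of $z$ in $(\tau,q,\omega)$ are
bounded, and each derivative of $w$ is bounded by a power of $1/\ve$. By
\eqref{coef} and the first row of \eqref{sysE}, all derivatives of
$\p_\tau w+\wp w\p_qw$ are then bounded. Induction on the number of
$\tau$-derivatives shows that all derivatives of $w$ are bounded.

The same induction applied to \eqref{HJ2}, starting from $q=u$, bounds the
derivatives of $q(\tau,u,\omega)$ at $\tau_1$. The chain rule completes the proof.
\end{proof}

\section{Estimates up to the shock}\label{est}
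The model solution is
\[
Y_0=\big(w_0,\ 0,\ u+\wp\tau w_0\big),
\]
where the three entries correspond to $w$, $z$ and $q$.

\begin{proposition}\label{apriori}
There are an integer $\ell\ge8$ and a constant $M$, both independent of $\ve$,
such that the following holds for small $\ve$. At $\tau_1$ we have
$|Y|_\ell\le M/2$. If $\tau_1<T\le\min(\tau_\ve,2\tau_*)$ and $Y$ is smooth on
$[\tau_1,T)\times[-2,2]\times\Sp$ with
\begin{equation}\label{boot}
|Y|_\ell\le M,
\end{equation}
then in fact $|Y|_\ell\le M/2$ there, and $\|Y-Y_0\|_{C^{\ell-1}}\to0$ as
$\ve\to0$, uniformly in $T$.
\end{proposition}

For now let $\ell\ge8$ and $M$ be arbitrary, assume \eqref{boot}, and put
$N=2\ell-2$. The order in which constants are chosen matters, so we distinguish
three kinds.
\begin{itemize}
\item $c_0$ and $C_0$ are positive constants depending only on $F_0$ and $\gamma$.
\item $C_1$ may also depend on $f$, $g$, $\ell$ and the integer $m$ below, but not
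on $M$.
\item $o(1)$ tends to zero as $\ve\to0$ for fixed $\ell$, $m$ and $M$, uniformly
in $T$.
\end{itemize}
We take $\ve$ small last.

\subsection{Low derivatives}
\begin{lemma}\label{low}
We have $\|Y-Y_0\|_{C^{\ell-1}}=o(1)$. In particular $|Y|_3\le C_0$ and
\begin{equation}\label{J}
J=1+\wp\tau\,\p_uw_0+o(1),\qquad \p_\tau J=\wp\,\p_uw_0+o(1).
\end{equation}
Moreover,
\begin{equation}\label{Jlow}
J\ge\frac{T-\tau}{8\tau_*}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{boot}, the quantities \eqref{small} are $o(1)$ in $C^{\ell-1}$.
Integrate $\p_\tau w$ and then $\p_\tau q$ from $\tau_1=o(1)$, using Lemma
\ref{data}. Integrate $\p_uz$ from $u=2$, using \eqref{outer}. This proves the
first claim.

For \eqref{Jlow}, fix $(u,\omega)$ and recall that $T\le2\tau_*$. If
$\wp\p_uw_0\ge-1/(4\tau_*)$, then $J\ge1/4$, which suffices. Otherwise
$\p_\tau J\le-1/(8\tau_*)$ on $[\tau_1,T)$. Since $J>0$ on this interval,
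integration from $\tau$ to $T$ gives \eqref{Jlow}.
\end{proof}

\subsection{The differentiated system}
Fix $\alpha$ with $1\le|\alpha|\le N$, and write $V'=Z^\alpha V$, $w'=Z^\alpha w$
and $q'=Z^\alpha q$. Define the good unknown $X=X^\alpha=(W,\zeta)$ by
\begin{equation}\label{good}
q'=\zeta J,\qquad V'=W+\zeta\,\p_uV.
\end{equation}
By Lemma \ref{low},
\begin{equation}\label{recover}
|Z^\alpha Y|\le C_0|X^\alpha|,\qquad\text{hence}\qquad
|Y|_N^2\le C_1\Big(1+\sum_{1\le|\alpha|\le N}|X^\alpha|^2\Big).
\end{equation}

\begin{lemma}\label{commute}
We have
\[
|J\cD W+A^u\p_uW|+|JL\zeta|\le C_0|X|+o(1)|Y|_N.
\]
\end{lemma}
\begin{proof}
Write $\simeq$ for equality up to an error bounded by $o(1)|Y|_N$. Since
$N=2\ell-2$, \eqref{boot} gives
\begin{equation}\label{prod}
|Y|_i|Y|_j\le M|Y|_N\qquad\text{if }i,j\le N\text{ and }i+j\le N+2.
\end{equation}
Likewise, when at most $N$ derivatives fall on a function of
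$(\tau,\omega,Y,ZY)$, each term produced by the chain rule contains at most one
derivative of $Y$ of order greater than $\ell$. So for negligible $G$ and
$|\beta|\le N$,
\begin{equation}\label{chain}
\begin{aligned}
|Z^\beta[G(\tau,\omega,Y)]|&\le o(1)|Y|_{|\beta|},\\
|Z^\beta[G(\tau,\omega,Y,ZY)]|&\le o(1)|Y|_{|\beta|+1}.
\end{aligned}
\end{equation}

Apply $Z^\alpha$ to \eqref{sys}. The Leibniz terms in which both factors are
differentiated are
\[
Z^\beta J\;Z^{\beta'}\cT\quad\text{and}\quad Z^\beta A^u\;Z^{\beta'}\p_uV,
\qquad |\beta|,|\beta'|\ge1,\quad|\beta|+|\beta'|=|\alpha|.
\]
By Lemma \ref{structure}, $\cT$ is negligible and $A^u$ is constant modulo a
negligible function. By \eqref{chain}, these terms are therefore bounded by
$o(1)|Y|_{|\beta|+1}|Y|_{|\beta'|+1}$, and so are $\simeq0$ by \eqref{prod}.

For the remaining terms we use the definitions of $\cT$ and $A^u$. By
\eqref{coef}, \eqref{prod} and \eqref{chain},
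\[
Z^\alpha\cT\simeq\cD V',\qquad Z^\alpha A^u\simeq2\wp w'\Pi-\cD q'.
\]
Here we also used that $[Z^\alpha,D_a]$ has order at most $|\alpha|$ and is
multiplied by $A^a\equiv0$. Since $Z^\alpha J=\p_uq'$, we obtain
\begin{equation}\label{lin}
J\cD V'+A^u\p_uV'+(\p_uq')\cT-(\cD q')\p_uV\simeq-2\wp w'(\p_uw)e.
\end{equation}

Now substitute \eqref{good}. The terms containing derivatives of $\zeta$ are
\[
J(\cD\zeta)\p_uV+(\p_u\zeta)A^u\p_uV+J(\p_u\zeta)\cT-J(\cD\zeta)\p_uV,
\]
and their sum vanishes by \eqref{sys}. The left side of \eqref{lin} therefore
equals
\[
J\cD W+A^u\p_uW
+\zeta\big[J\cD\p_uV+A^u\p_u^2V+(\p_uJ)\cT-(\cD J)\p_uV\big].
\]
By Lemma \ref{low}, the bracket is bounded by $C_0$. The right side of \eqref{lin}
is bounded by $C_0|X|$. This proves the estimate for $W$.

Finally, apply $Z^\alpha$ to \eqref{HJ2}. The only term of order $|\alpha|+1$
coming from $G$ is $-L^aD_aq'$, and the other terms coming from $G$ are
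$\simeq0$. Thus $Lq'\simeq\wp w'$, that is,
$JL\zeta\simeq\wp w'-\zeta\,LJ$. The right side is bounded by $C_0|X|$.
\end{proof}

\subsection{The weighted energy estimate}
All integrals below are taken with respect to $d\tau\,du\,d\omega$, or
$du\,d\omega$ at fixed $\tau$.

\begin{lemma}\label{energy}
There is an integer $m\ge1$, depending only on $F_0$ and $\gamma$, such that
\[
\int_{\tau_1}^T\!\!\int_{[-2,2]\times\Sp}(T-\tau)^{2m}\,|Y|_N^2\le C_1.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{commute},
\[
\cA^0\p_\tau X+\cA^aD_aX+\cA^u\p_uX=\mathcal F,\qquad
|\mathcal F|\le C_0|X|+o(1)|Y|_N,
\]
where
\[
\cA^0=J\diag(A^0,1),\qquad \cA^a=J\diag(A^a,L^a),\qquad \cA^u=\diag(A^u,0).
\]
These matrices are symmetric, with $\cA^0\ge0$ and $\cA^u\le0$. By Lemma
\ref{low}, their $C^1$ norms are at most $C_0$. By \eqref{Jlow}, \eqref{coef} and
\eqref{small},
\begin{equation}\label{coercive}
\begin{aligned}
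\frac{2\cA^0}{T-\tau}-\cA^u
&\ge\frac{\diag(A^0,1)}{4\tau_*}-\diag(A^u,0)\\
&=\diag\Big(\frac1{2\tau_*},\,I_3,\,\frac1{4\tau_*}\Big)+o(1)\ge c_0I.
\end{aligned}
\end{equation}

Let $\theta=(T-\tau)^{2m}e^{mu}$. Taking the scalar product of the system with
$2\theta X$ gives
\begin{multline*}
\p_\tau(\theta X\cdot\cA^0X)+D_a(\theta X\cdot\cA^aX)+\p_u(\theta X\cdot\cA^uX)
+m\theta\,X\cdot\Big(\frac{2\cA^0}{T-\tau}-\cA^u\Big)X\\
\le\theta\big(C_0|X|^2+o(1)|Y|_N^2\big).
\end{multline*}
Integrate over $[\tau_1,T']\times[-2,2]\times\Sp$, where $T'<T$. The three
derivative terms contribute as follows.
\begin{itemize}
\item The boundary terms at $\tau=T'$ and at $u=-2$ are nonnegative, because
$\cA^0\ge0$ and $\cA^u\le0$.
\item The boundary term at $u=2$ vanishes, because $W=0$ there by \eqref{outer}.
\item The boundary term at $\tau_1$ is bounded by $C_1$, by Lemma \ref{data} and
because $J=1$ there.
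\item Since $\int_{\Sp}D_aF=2\int_{\Sp}\omega_aF$, the angular term is bounded by
$C_0\int\theta|X|^2$.
\end{itemize}
With \eqref{coercive}, we find
\[
(mc_0-C_0)\int\theta|X^\alpha|^2\le C_1+o(1)\int\theta|Y|_N^2.
\]
Fix $m$ so that $mc_0\ge C_0+1$. This choice is independent of $\ell$ and $M$.
Summing over $\alpha$ and using \eqref{recover}, we get
\[
\int\theta|Y|_N^2\le C_1+o(1)\int\theta|Y|_N^2.
\]
The integral is finite because $T'<T$, so the last term can be absorbed. Now let
$T'\to T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Take $m$ from Lemma \ref{energy} and set $\ell=m+8$. Let $|\alpha|\le N-m-1$.
Taylor's formula at $\tau_1$, Lemma \ref{data} and the inequality
$\tau-\tau'\le T-\tau'$ give
\[
\|Z^\alpha Y(\tau)\|_{L^2}\le C_1+\int_{\tau_1}^\tau(T-\tau')^m\,
\|\p_\tau^{m+1}Z^\alpha Y(\tau')\|_{L^2}\,d\tau'.
\]
The right side is at most $C_1$, by the Cauchy--Schwarz inequality and Lemma
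\ref{energy}. The Sobolev embedding $H^2\subset L^\infty$ on $[-2,2]\times\Sp$
gives $|Y|_{N-m-3}\le C_1$, and $N-m-3=m+11\ge\ell$.

Enlarge $C_1$ so that it also bounds $|Y|_\ell$ at $\tau_1$. Since $C_1$ does not
depend on $M$, we may choose $M=2C_1$ and then take $\ve$ small. The convergence
to $Y_0$ is Lemma \ref{low}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The upper bound}
Let $T\le\min(\tau_\ve,2\tau_*)$ be maximal such that $Y$ is smooth and satisfies
\eqref{boot} on $[\tau_1,T)$. By Proposition \ref{apriori}, $T>\tau_1$ and
$|Y|_\ell\le M/2$ on this interval. Evaluate \eqref{J} at a point where the
minimum \eqref{min} is attained. Since $J>0$, we get
\begin{equation}\label{upper}
T\le\tau_*+o(1)<2\tau_*.
\end{equation}
If $T<\tau_\ve$, the solution of \eqref{HJ}, being bounded in $C^2$, would
continue smoothly past $T$. Then \eqref{boot} would persist for a short time,
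contradicting maximality. Hence $T=\tau_\ve$, and in particular $T_\ve<\infty$.

By \eqref{boot}, $Y$ extends to $\tau=T$ as a $C^{\ell-1}$ function. Since
$U=hPV$, $r=t+q$ and $\bb=J/|n|$, this proves part (2) of the theorem.

\subsection{The interior region}
\begin{lemma}\label{interior}
For $t_1\le t<T_\ve$ and $r-t\le-7/4$, we have $|\p\phi|+|\p^2\phi|\le C\ve/t$.
\end{lemma}
\begin{proof}
Let $\mathcal S=\{t_1\le t<T_\ve,\ -7/4\le r-t\le-5/4\}$. We first show that
$\psi=\phi/h$ is small on $\mathcal S$. Its radial derivative is
$w+\sqrt h\,\omega\cdot z$, and it vanishes for $u\ge1$. So for $-2\le u\le-1$,
Lemma \ref{low} gives, in $C^6$,
\[
\psi=-\int_u^1(w+\sqrt h\,\omega\cdot z)J\,du'
=-\int_{-1}^1w_0\,(1+\wp\tau\p_uw_0)\,du'+o(1)=o(1).
\]
The last integral vanishes because its integrand is the $u$-derivative of
$F_0+\frac12\wp\tau w_0^2$. In the same range of $u$, we have $q=u+o(1)$ in $C^6$.
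Hence this range covers $\mathcal S$, and $\psi=o(1)$ in $C^6(\mathcal S)$ with
respect to the coordinates $(\tau,q,\omega)$.

Let $\chi(q)$ be a smooth cutoff, equal to $1$ for $q\le-7/4$ and to $0$ for
$q\ge-5/4$, and put $\eta=\chi\phi$. Then $\cN[\eta]$ vanishes outside
$\mathcal S$. On $\mathcal S$ we have $\eta=h\chi\psi$, so $\Gamma^I\eta=o(h)$ for
$|I|\le6$. Also, in the coordinates $(s,q,\omega)$,
\[
r\Box\eta=\big(t^{-2}(\p_s^2-\p_s)-2t^{-1}\p_s\p_q-r^{-2}\Delta_{\Sp}\big)(r\eta),
\qquad r\eta=\ve\,\frac rt\,\chi\psi.
\]
Since $\p_s=\ve\p_\tau$ and $1/t\le\ve$, it follows that
$\Gamma^I\cN[\eta]=o(h^2)$ for $|I|\le4$. The time slices of $\mathcal S$ have
volume $O(t^2)$. Using \eqref{upper}, we get
\[
\int_{t_1}^{T_\ve}\sum_{|I|\le4}\|\Gamma^I\cN[\eta]\|_{L^2}\,dt
=o(1)\,\ve^2\log T_\ve=o(\ve).
\]
Moreover $E_4[\eta](t_1)=o(\ve)$. Indeed, the part from $\mathcal S$ is $o(ht)$.
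For $q\le-7/4$ we have $\eta=\phi-\ve\phi_L$ by (F2), and Lemma \ref{early}
applies.

As long as $E_4[\eta]\le\ve$, Lemma \ref{vf} now gives
$E_4[\eta]\le o(\ve)e^{2C\tau_*}\le\ve/2$. By continuity this holds on all of
$[t_1,T_\ve)$, and (F3) finishes the proof.
\end{proof}

\subsection{The shock}
The acoustical coordinates cover $-7/4\le r-t\le2$, and $|U|\le Ch$ there.
Together with Lemmas \ref{early} and \ref{interior}, this proves part (1).

Suppose that $J>0$ everywhere on $\{\tau=T\}$. By compactness, $J$ is then bounded
below on $[\tau_1,T]\times[-2,2]\times\Sp$. So $\p U$, and hence $\p^2\phi$, is
bounded in the region covered by the acoustical coordinates. By Lemmas
\ref{early} and \ref{interior}, $\p^2\phi$ is bounded on $[0,T_\ve)\times\R^3$,
which contradicts (F1).

Therefore $J(T,u_0,\omega_0)=0$ for some $(u_0,\omega_0)$. By \eqref{J},
\[
1+\wp T\,\p_uw_0(u_0,\omega_0)=o(1).
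\]
With \eqref{min}, this gives $T\ge\tau_*-o(1)$. Since $T=\ve\log T_\ve$, this
bound and \eqref{upper} prove \eqref{limit}. It also follows that
\begin{equation}\label{slope}
\p_uw(T,u_0,\omega_0)=\p_uw_0(u_0,\omega_0)+o(1)=-\frac1{\wp\tau_*}+o(1)<0.
\end{equation}

The vector field $L$ is $C^1$ up to $\tau=T$. Let $\Upsilon$ be its integral curve
ending at $(T,u_0,\omega_0)$. This is an outgoing null geodesic. Along it, by
\eqref{slope},
\[
\bb=\frac J{|n|}\longrightarrow0,\qquad
\p_r\varrho=\frac{\p_r\sigma}c=\frac{h\,\p_uw}{cJ}\longrightarrow-\infty
\qquad\text{as }t\to T_\ve.
\]
The endpoint of $\Upsilon$ lies in the closure of the development
$[0,T_\ve)\times\R^3$, and no $C^1$ extension of $\Phi$ can contain it. Hence it
lies on the boundary of the maximal Cauchy development. This proves part (3) and
completes the proof of Theorem \ref{main}. \qed

\begin{remark}\label{exterior}
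In \cite{KWYY}, $T^e_\ve\ge T_\ve$ is the lifespan of the exterior development of
$\{t=5,\ q\ge-1\}$. This development contains $\Upsilon$, so $T^e_\ve=T_\ve$.
Indeed, since $w_0$ vanishes for $u\le-1$, \eqref{slope} forces $u_0\ge-1+\delta$
with $\delta>0$ independent of $\ve$. For $t\le t_1$ the characteristic speeds are
at most $1+C\ve/(1+t)$, so the development contains
$\{t=t_1,\ q\ge-1+C\sqrt\ve\}$. It therefore contains the region $\{u\ge u_0\}$,
whose inner boundary is an outgoing null hypersurface.
\end{remark}

\end{document}
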